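\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Interface response, entropy production and roughening in the quenched two-dimensional Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The interface contribution to the off-equilibrium response of the Ising model is known exactly in $d=1$, but in higher dimension it has been studied through approximations and simulations. We derive rigorous bounds in $d=2$ at zero temperature, for an arbitrary initial state. Up to logarithmic factors, the response per unit interface length never exceeds $(t-t_w)^{1/3}$. On average over the age, and if the walls are not faceted, it grows like $(t-t_w)^{1/4}$ for $t-t_w\ll t_w^{2/3}$. This proves, in that regime, the law found numerically by Corberi, Lippiello and Zannetti. For a quench from disorder, the growth law $L\sim t^{1/2}$ alone then confines the aging exponent to $1/6\le a_\chi\le 1/3$. Hence the interface response vanishes, but more slowly than the interface density. The method is to bound the response by the information that the system retains about its past.
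\end{abstract}

\maketitle

The relation between statics and dynamics due to Franz, M\'ezard, Parisi and Peliti (FMPP) \cite{fmpp} can hold in a coarsening ferromagnet only if the response of the domain walls dies out. Corberi, Lippiello and Zannetti (CLZ) \cite{clz} wrote this part of the susceptibility as $\chi_I=\rho_I\chi_{eff}$, where $\rho_I$ is the interface density, and proposed the law
\begin{equation}
\chi_{eff}(t,t_w)\sim (t-t_w)^\alpha
\label{law}
\end{equation}
with a dimension dependent exponent. In $d=1$ the exact solution \cite{d1} gives $\alpha=1/2$. This cancels the decay $\rho_I\sim t^{-1/2}$ \cite{bray}, and the FMPP relation fails. In $d=2$ a gaussian auxiliary field approximation gives only logarithmic growth \cite{clz,bbk}, while the Ising simulations of CLZ give $\alpha=1/4$.

Later work has focused on the aging exponent defined by $\chi_I\simeq t_w^{-a_\chi}f(t/t_w)$ \cite{review}. In $d=2$ the estimate $\chi_I\propto\rho_I$ \cite{barrat} gives $a_\chi=1/2$, heuristic roughening arguments give $1/4$ \cite{rough}, and a simulation of the impulsive response gives $0.273\pm0.006$ \cite{clz05}. There are rigorous results on the motion of a prepared interface or droplet \cite{droplet}. To our knowledge, however, no power law bound has been proved for the response after a quench in $d>1$. Here we obtain such bounds for the full many-wall problem, with no closure approximation. The results are Eqs.~(\ref{main1}), (\ref{main2}), (\ref{quenchup}) and (\ref{quenchlow}). The first two hold for any initial state. The last two use the standard growth law as their only hypothesis.

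We begin with the model. Spins $\sigma_i=\pm1$ sit on a periodic square lattice with $V=N^2$ sites. Each is updated at unit rate by the heat bath rule, in the limit $J/T\to\infty$ at fixed $h_i/T$ that is also used in $d=1$. The updated spin follows the majority of its neighbors. In a tie it takes the value $\pm1$ with probability $[1\pm\tanh(h_i/T)]/2$. Bulk spins never flip, so the whole response to a field switched on at $t_w$,
\[
\chi(t,t_w)=\frac1V\sum_i\frac{\partial\langle\sigma_i(t)\rangle}{\partial h_i}\Big|_{h=0},
\]
is interface response. We write $C(t,t_w)=V^{-1}\sum_i\langle\sigma_i(t)\sigma_i(t_w)\rangle$ and $\tau=t-t_w$. All averages below are at zero field.

The walls consist of the dual edges that cross broken bonds, and $\rho_I(t)$ is their mean number per site. A site is {\it tied} if two of its bonds are broken and {\it unstable} if three or four are. A {\it corner} is a dual vertex where two perpendicular wall edges meet. Let $p(t)$, $r(t)$ and $b(t)$ be the mean densities of tied sites, unstable sites and corners. Then $p,b\le\rho_I$ and $\dot\rho_I\le-2r$.

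Times will range over an interval $[t_1,t_2]$ with $t_2\ge1$. We fix any $\rho>0$ with $\rho_I(t_1)\le\rho\le2$, so that $\int r\,dt\le\rho/2$, and we put
\[
\Lambda=\ln(10\,t_2/\rho).
\]
The letters $c,c'$ denote large absolute constants, and $B,B'$ denote factors of the form $c\Lambda^{c'}$. They may change from line to line, and $X\lesssim Y$ means $X\le BY$. The lattice is taken so large, given $t_2$ and $\rho$, that terms of order $1/N$ can be absorbed. We first establish three facts that do not involve the shape of the walls.

i) {\it Response and information.} Consider a window $[s,s']$ with $s'\le t$. Let $M_i$ be the sum of the values given to $\sigma_i$ by its tie updates in the window. The field multiplies the probability of a history by $1\pm\tanh(h_i/T)$ for each tie update. The window therefore contributes
\[
X=\frac1V\sum_i\langle\sigma_i(t)M_i\rangle
\]
to $T\chi$. Changing the outcome of a tie from $-1$ to $+1$ can only raise later spins, so $X\ge0$. In particular $\chi(t,t_w)$ increases when $t_w$ is lowered. Also $X\le A$, where $A=\int_s^{s'}p\,du$.

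Let $I(s,u)$ be the mutual information per site between the configurations $\sigma(s)$ and $\sigma(u)$. By the Markov property it does not increase with $u\ge s$. For fixed signs $\zeta_i$ put
\[
G=\lambda\sum_i\zeta_iM_i-(\cosh\lambda-1){\cal A},
\]
where ${\cal A}$ is the time integral of the number of tied sites over the window. Tied sites are updated at unit rate with fair outcomes, so $\langle e^G\rangle=1$. Now use the inequality $\langle G\rangle_P\le{\rm KL}(P\|Q)+\ln\langle e^G\rangle_Q$, where KL is relative entropy. Take for $P$ the joint law of the history up to $s'$ and of $\zeta=\sigma(t)$, and for $Q$ the product of its two marginals. For $0<\lambda\le1$ this gives $\lambda X\le\lambda^2A+I(s',t)$. Choosing $\lambda^2=I/A$ if $I<A$, and using $X\le A$ otherwise, we obtain
\begin{equation}
X\le2\sqrt{A\,I(s',t)} .
\label{info}
\end{equation}
This is a relative of the fluctuation-response inequalities of Ref.~\cite{fri}, with mutual information used as in Ref.~\cite{rz}.

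ii) {\it Entropy production.} For a law $\nu$ on configurations, let $\mu_i$ be the conditional mean of $\sigma_i$ given all other spins, and define
\[
{\cal D}=\frac1V\sum_i\langle\mu_i^2\,{\bf 1}(i\ {\rm tied})\rangle .
\]
We write ${\cal D}(u)$ when $\nu$ is the law of $\sigma(u)$. We write ${\cal D}(u|s)$ when $\nu$ is its conditional law given $\sigma(s)$ and the result is averaged over $\sigma(s)$.

The master equation reads $\dot\nu=\sum_i(\nu_i-\nu)$, where $\nu_i$ is the law after an update at $i$. By concavity, the rate of change of the Shannon entropy is at least the sum of the changes caused by the single updates. Let $H_2$ be the binary entropy function. A tie update gains $\ln2-H_2((1+\mu_i)/2)\ge\mu_i^2/2$. Any other update loses $H_2(q_i)$, where $q_i$ is the conditional probability that $i$ is unstable. By Jensen's inequality the entropy per site $H(u)$ obeys $\dot H\ge{\cal D}/2-H_2(r)$. Hence the quantity
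\begin{equation}
\Sigma(u,u')=H(u')-H(u)+\int_u^{u'}[H_2(r)+r]\,dv\ \ge\ \int_u^{u'}[{\cal D}/2+r]\,dv
\label{sigma}
\end{equation}
is nonnegative and additive over time intervals. The conditional entropy per site given $\sigma(s)$ is $H(u)-I(s,u)$, and the same argument applied to it gives, for $s\le u\le u'$,
\begin{equation}
\int_u^{u'}[{\cal D}(v|s)/2+r(v)]\,dv\le\Sigma(u,u')+I(s,u)-I(s,u') .
\label{cond}
\end{equation}
A configuration is determined by its broken bonds and one spin, so $H\le2H_2(\rho_I/2)+V^{-1}\ln2$. Since $H_2(y)\le y\ln(e/y)\le\Lambda y+e^{-\Lambda}$, we have
\begin{equation}
I(s,u)\le H(u)\lesssim\rho,\qquad \Sigma(t_1,t_2)\lesssim\rho .
\label{total}
\end{equation}

iii) {\it Fluctuation-dissipation relation.} Take the window $[t_w,t]$ with $\tau\ge1$, and write $\Sigma=\Sigma(t_w,t)$. The difference $M_i-[\sigma_i(t)-\sigma_i(t_w)]$ equals the sum of the old values erased by tie updates, minus the change of $\sigma_i$ at all other updates. Given the other spins, an erased value is independent of the future and has mean $\mu_i$. The other updates change a spin by $2$ at mean rate $r$. Therefore, for any functions $f_i$ of $\sigma(t)$ with $|f_i|\le1$,
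\begin{equation}
\Big|\frac1V\sum_i\big\langle f_i\,[M_i-\sigma_i(t)+\sigma_i(t_w)]\big\rangle\Big|
\le\int_{t_w}^t(\sqrt{p{\cal D}}+2r)\,du .
\label{erase}
\end{equation}
Choose $f_i=\sigma_i(t)$. By Eq.~(\ref{sigma}), the Schwarz inequality and $\int r\le\min(\Sigma,\rho/2)$,
\begin{equation}
|T\chi-(1-C)|\le\sqrt{2A\Sigma}+2\int_{t_w}^t r\,du\le c\sqrt{\rho\tau\Sigma}.
\label{fdt}
\end{equation}
This is the bound of Cugliandolo, Dean and Kurchan \cite{cdk}, adapted to zero temperature and weighted by the density of mobile spins.

Equations (\ref{info}) and (\ref{fdt}) reduce the problem to an upper bound on $I$ and a lower bound on $1-C$. Both will follow from showing that small entropy production forces the walls into local equilibrium, in the spirit of Ref.~\cite{gpv}. In the next three points $\nu$ is the law of $\sigma(u)$ given $\sigma(s)$, every density is averaged over $\sigma(s)$, and
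\[
F={\cal D}(u|s)+r(u)+\rho\,t_2^{-3}.
\]

iv) {\it Contacts between walls.} Let $\sigma^i$ be $\sigma$ with spin $i$ flipped, and put
\[
E_i=\sum_{\sigma:\ i\ {\rm tied}}\big[\sqrt{\nu(\sigma^i)}-\sqrt{\nu(\sigma)}\big]^2 .
\]
From $(\sqrt y-\sqrt z)^2\le(y-z)^2/(y+z)$ we get $V^{-1}\sum_iE_i\le2{\cal D}$. Suppose that a fixed sequence of flips at $i_1,\dots,i_q$ consists of tie flips for every configuration in a set ${\cal G}$, and maps ${\cal G}$ to ${\cal G}'$. Flips are bijections, so the Schwarz inequality gives $\nu({\cal G})\le2\nu({\cal G}')+2q\sum_kE_{i_k}$. Averaging over translations, the densities of the two patterns obey
\begin{equation}
{\rm dens}({\cal G})\le2\,{\rm dens}({\cal G}')+4q^2{\cal D}.
\label{path}
\end{equation}

Call a dual vertex a {\it crossing} if all its four edges are walls. Call a site {\it blocked} if two wall edges around it meet at a vertex and the diagonally opposite vertex also lies on a wall. We claim that the total density $x$ of crossings and blocked sites obeys
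\begin{equation}
x\lesssim F .
\label{contact}
\end{equation}

Around a crossing, label the sites of each quadrant by coordinates $y,z\ge1$ counted outward, and call $y+z-1$ the level. The four sites of level one alternate in sign. Call a site regular if it has the sign of the level one site of its quadrant. Suppose that we flip the sites of one quadrant level by level, in a fixed order, through levels that are regular in all four quadrants. Each site then has its two inner neighbors opposite to it when its turn comes, so it is tied or unstable. Put $k=\lceil10\Lambda\rceil$. There are two cases.

If some site of level at most $k+1$ is irregular, take one of lowest level and flip in its quadrant. Its inner neighbor in that quadrant will have three opposite neighbors. So an unstable site is met after at most $k^2$ tie flips. Sorting these crossings by the quadrant and by the first step at which this happens, Eq.~(\ref{path}) bounds their density by $4k^2(2r+4k^4{\cal D})$.

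Otherwise, in one chosen quadrant, we may flip all levels below $k$ and then any subset of the $k$ sites of level $k$, using only tie flips. The $2^k$ resulting patterns are mutually exclusive, and all contain the same broken bond between two other quadrants. Averaging Eq.~(\ref{path}) over the subsets bounds the density of these crossings by $2^{1-k}\rho+4k^4{\cal D}$. Finally, a blocked site is either unstable or creates a crossing by one tie flip. Since $2^{-k}\le t_2^{-3}$, this proves Eq.~(\ref{contact}).

We note one more use of Eq.~(\ref{path}), now for the unconditional law. A tied site that touches no corner lies between two straight walls, and flipping it makes a neighbor unstable. Hence
\begin{equation}
p\le4b+c({\cal D}+r).
\label{pb}
\end{equation}

v) {\it Local equilibrium.} Fix a length $\ell$ with $2\le\ell\le t_2$, and orient the walls with the plus spins on their left. Mark every crossing. Mark every other wall vertex independently with probability $1/\ell$. On each closed wall that is left without marks, mark one uniformly chosen vertex and call it a root. The marks cut the walls into {\it arcs}. An arc $\gamma$ is described by its starting vertex and by a word of $m$ letters N, E, S, W. Let $j$ be the number of its letters other than the most frequent one.

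The {\it skeleton} ${\cal S}$ records, for each arc, the starting vertex, the number of letters of each kind, and whether it starts from a root. The two arcs leaving a crossing are listed in the order of their first letters. If there is no wall, ${\cal S}$ records the sign of the spins. A marked configuration is then a skeleton together with a list of words, and has probability $\nu(\sigma)P({\rm marks}|\sigma)$. A list of words that does not arise from a marked configuration is called inadmissible and has probability zero.

Condition on ${\cal S}$ and on all words except that of $\gamma$. Let $K_\gamma$ be the relative entropy of the law of this word with respect to the uniform law on its rearrangements, and put $K=V^{-1}\langle\sum_\gamma K_\gamma\rangle$.

We use the logarithmic Sobolev inequality for transpositions \cite{lsi}. It states that, for any law $g$ on the rearrangements $w$ of a word of $m$ letters,
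\[
{\rm KL}(g\|{\rm uniform})\le\frac{2\ln m}{m\ln2}\sum_{k<l}\sum_w\big[\sqrt{g(w^{kl})}-\sqrt{g(w)}\big]^2 ,
\]
where $w^{kl}$ is $w$ with letters $k$ and $l$ exchanged. An exchange is a product of fewer than $2m$ exchanges of adjacent letters, each used at most twice. Therefore
\begin{equation}
{\rm KL}(g\|{\rm uniform})\le6\,m^2\ln m\sum_k\sum_w\big[\sqrt{g(w^{k,k+1})}-\sqrt{g(w)}\big]^2 .
\label{lsi}
\end{equation}

Apply this to every $K_\gamma$. At the cost of a factor two, we may keep only the terms in which the list before the exchange is admissible. Adjacent letters are then equal, which contributes nothing, or perpendicular, in which case they turn around a site $i$.

If $i$ is not blocked, the exchange is a tie flip of $\sigma_i$. It leaves the crossings with their edges, the lengths of the closed walls and the probability of the marks unchanged. Its term is $P({\rm marks}|\sigma)[\sqrt{\nu(\sigma^i)}-\sqrt{\nu(\sigma)}]^2$.

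If $i$ is blocked, the exchange sends the interior of the arc through a vertex that is already in use. The new list is inadmissible and the term is $P({\rm marks}|\sigma)\nu(\sigma)$. This is how the interaction between different walls is taken into account.

For given $\sigma$, the length of the arc through a given vertex has a geometric tail on the scale $\ell$. The average of $m^2\ln m$ over the marks is therefore at most $c\ell^2\ln\ell$. Using Eq.~(\ref{contact}),
\begin{equation}
K\le c\,\ell^2\ln\ell\,({\cal D}+x)\lesssim\ell^2F .
\label{K}
\end{equation}

Call an arc {\it monotone} if its word contains no two opposite letters. In a word that is not monotone, some letter occurring at least $j/3$ times has its opposite present. Under the uniform law, a given copy of that opposite is adjacent to such a letter with probability at least $j/3m$. This is inadmissible, because a wall never retraces an edge. Thus
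\begin{equation}
K_\gamma\ge j/3m\qquad\mbox{if $\gamma$ is not monotone}.
\label{nonmon}
\end{equation}
A closed arc shorter than $N$ has $j\ge m/2$, so the density of such arcs is at most $6K$. The density of all arcs is then at most $\rho/\ell+2x+6K+\rho/N$.

To bound the entropy of ${\cal S}$, encode it vertex by vertex. A vertex where no arc starts can be given the cost $2e^{-\Lambda}$, and an arc the cost $c[\Lambda+\ln(1+m)]\le c'[\Lambda+m/t_2]$. The entropy of ${\cal S}$ per site is therefore $\lesssim\rho/\ell+\ell^2F$.

The mutual information between $\sigma(s)$ and the marked configuration is at most the entropy of ${\cal S}$, plus the mean relative entropy of the list of words with respect to the product of uniform laws. By tensorization, the latter is at most $VK$. Since $\ell^2t_2^{-3}\le1/\ell$, we arrive at
\begin{equation}
I(s,u)\lesssim\frac{\rho}{\ell}+\ell^2\,[{\cal D}(u|s)+r(u)] .
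\label{le}
\end{equation}
By Eq.~(\ref{total}) this holds also for $0<\ell<2$.

vi) {\it Roughening.} From each horizontal wall edge of $\sigma(u)$, two runs of equal spins extend vertically, one upward and one downward. Count the sites in these runs where $\sigma(u)$ differs from $\sigma(s)$, and let $d_\gamma$ be the sum of the counts over the horizontal edges of $\gamma$. Each site is counted at most twice, so
\begin{equation}
V^{-1}\Big\langle\sum_\gamma d_\gamma\Big\rangle\le1-C(u,s).
\label{dsum}
\end{equation}

Take a monotone arc with $\ell\le m\le4\ell$ and $j\ge1$, and two admissible words $w,w'$ for it, with ${\cal S}$ and all other words fixed. The two configurations differ precisely at the sites between the two paths. (This can fail only if all walls lie within a distance $c\ell$ of $\gamma$, a case that contributes $O(1/V)$ to the densities.) In each column, the sites between the paths have one sign in the first configuration and the opposite sign in the second. Each of them differs from $\sigma(s)$ in one of the two, and is counted there. Hence $d_\gamma(w)+d_\gamma(w')\ge|\Delta|$, where $\Delta$ is the difference between the areas under the two paths.

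Under the uniform law the area is the Mann--Whitney statistic. Its variance is $j(m-j)(m+1)/12\ge jm^2/24$ and its fourth cumulant is negative \cite{mw}. For two independent uniform words $\langle\Delta^4\rangle\le3\langle\Delta^2\rangle^2$, and the Paley--Zygmund inequality gives $|\Delta|\ge m\sqrt{j/24}$ with probability at least $1/12$.

Now draw the two words independently from the true conditional law. By Pinsker's inequality the probability drops by at most $\sqrt{2K_\gamma}\le1/24+12K_\gamma$. Since $m\sqrt j\ge j\sqrt\ell$ and $j\le4\ell$, the conditional mean of $d_\gamma$ is at least
\[
c^{-1}\sqrt\ell\,(j-c'\ell K_\gamma).
\]
The same bound holds for $j=0$ and, by Eq.~(\ref{nonmon}), for arcs that are not monotone, because the expression is then not positive.

It remains to relate $j$ to the corners. An arc has at most $2j$ interior corners. A given corner is interior to an arc with $\ell\le m\le4\ell$ with probability at least $c^{-1}$, unless it lies within $2\ell$ steps of a crossing or on a closed wall shorter than $5\ell$ without crossings. Such a short wall is rooted with probability at least $4^{-5}$, so the exceptional corners have density at most $c\ell(x+K)$. Summing over the arcs and using Eqs.~(\ref{contact}), (\ref{K}) and (\ref{dsum}), we find
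\begin{equation}
1-C(u,s)\ge c^{-1}\sqrt\ell\,\big[\,b(u)-B\ell^3F\,\big],\qquad 2\le\ell\le t_2 .
\label{rough}
\end{equation}

We can now bound the response. Since $I(s,v)$ does not increase with $v$, we may average Eq.~(\ref{le}) over $v\in[s,s+u]$. Equations (\ref{cond}) and (\ref{total}) give $I(s,s+u)\lesssim\rho/\ell+\ell^2\rho/u$. With $\ell=u^{1/3}$ and $u\ge1$,
\begin{equation}
I(s,s+u)\lesssim\rho\,u^{-1/3}.
\label{I3}
\end{equation}
Split $[t_w,t]$ into the last unit of time, which contributes at most $\rho$ to $T\chi$, and the windows $[t-2u,t-u]\cap[t_w,t]$ with $u=1,2,4,\ldots<\tau$. By Eq.~(\ref{info}),
\begin{equation}
T\chi(t,t_w)\le\rho+2\sum_u\sqrt{\rho\,u\,I(t-u,t)} .
\label{dyadic}
\end{equation}
Inserting Eq.~(\ref{I3}), with $[t_1,t_2]=[t_w,t]$, yields the first main result. For every initial state and all $t-t_w\ge1$,
\begin{equation}
T\chi(t,t_w)\lesssim\rho\,(t-t_w)^{1/3},
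\label{main1}
\end{equation}
where $\rho$ is $\rho_I(t_w)$ or any upper bound on it.

When little entropy is produced, Eq.~(\ref{I3}) can be improved by iteration. Average Eq.~(\ref{le}) over $[s+u,s+2u]$, use Eq.~(\ref{cond}), and choose $\ell^2=u/8B$, with $B$ the factor implicit in Eq.~(\ref{le}). This gives
\[
I(s,s+2u)\le\sqrt8\,B^{3/2}\rho\,u^{-1/2}+\tfrac14\big[I(s,s+u)+\Sigma(s,s+2u)\big].
\]
Because $1/4<1/\sqrt2$, induction starting from Eq.~(\ref{total}) for $u\le1$ shows that
\begin{equation}
I(s,s+u)\le B'\rho\,u^{-1/2}+\Sigma(s,s+u).
\label{I2}
\end{equation}
Then Eq.~(\ref{dyadic}) gives $T\chi\lesssim\rho\tau^{1/4}+\sqrt{\rho\tau\Sigma(t_w,t)}$.

Let an overbar denote the average over $t\in[t_0,2t_0]$ at fixed $\tau$. We take $t_0\ge8$, $1\le\tau\le t_0^{2/3}$ and $[t_1,t_2]=[t_0/2,3t_0]$. By additivity and Eq.~(\ref{total}), $\overline{\Sigma(t-\tau,t)}\lesssim\rho\tau/t_0$. Therefore
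\begin{equation}
T\overline\chi\lesssim\rho\,\tau^{1/4},\qquad
|T\overline\chi-(1-\overline C)|\lesssim\rho\,\tau/\sqrt{t_0}.
\label{avg}
\end{equation}

For the lower bound put $\kappa=\overline b/\rho\le1$. With $\rho=\rho_I(t_0/2)$, this is the number of corners per unit wall length. Average Eq.~(\ref{rough}) over $u\in[t_0,2t_0]$ and over the lag $u-s\in[\tau/2,\tau]$. Integrating first over $u$ at fixed $s$, Eqs.~(\ref{cond}) and (\ref{I2}) bound the average of $F$ by
\[
B(\rho\tau^{-3/2}+\rho/t_0)\le2B\rho\tau^{-3/2}.
\]
The bracket in Eq.~(\ref{rough}) thus averages to at least $\overline b/2$ for $\ell=\kappa^{1/3}\tau^{1/2}/B'$. This choice is allowed once $\tau\ge B/\kappa$. The average of $1-C$ is then $\gtrsim\kappa^{7/6}\rho\tau^{1/4}$.

By Eq.~(\ref{avg}), at least half of this lower bound carries over to $T\chi$ when $\tau\le\kappa^2t_0^{2/3}/B$. Since $\overline\chi$ increases with the lag, we obtain the second main result. For every initial state,
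\begin{equation}
\kappa^{7/6}\rho\,\tau^{1/4}\ \lesssim\ T\overline\chi\ \lesssim\ \rho\,\tau^{1/4}
\qquad\mbox{for}\quad B/\kappa\le\tau\le\kappa^2t_0^{2/3}/B .
\label{main2}
\end{equation}
Unless the walls are faceted ($\kappa\ll1$), this is Eq.~(\ref{law}) with $\alpha=1/4$, up to logarithms.

We now turn to the quench from independent unbiased spins. Influence propagates at finite speed, so $\chi$, $C$, $\rho_I$ and $b$ have limits for $N\to\infty$, to which our bounds apply. Assume the growth law in the one-sided form
\begin{equation}
\rho_I(t)\le{\rm const}\times t^{-1/2},
\label{growth}
\end{equation}
and choose $\rho$ proportional to $t_1^{-1/2}$. Constants may now depend on the one in Eq.~(\ref{growth}).

By Eq.~(\ref{main1}), the window $[t/2,t]$ contributes $\lesssim t^{-1/6}$ to $T\chi$. For the window $[0,t/2]$ we have $A\le c\sqrt t$ and, by Eq.~(\ref{I3}), $I(t/2,t)\lesssim t^{-5/6}$. Equation (\ref{info}) gives the same bound for it. Hence, for large $t$,
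\begin{equation}
T\chi(t,t_w)\le t^{-1/6}(\ln t)^c\qquad\mbox{for all }t_w\le t .
\label{quenchup}
\end{equation}

To use Eq.~(\ref{main2}) we must exclude faceting. Equation (\ref{pb}) gives $A\le4\kappa\rho t_0+c\Sigma$ for the window $[t_0,2t_0]$. Equations (\ref{total}), (\ref{fdt}) and (\ref{quenchup}) then yield
\[
1-C(2t_0,t_0)\le(\ln t_0)^{c}\,\big(t_0^{-1/6}+\sqrt\kappa\,\big).
\]
Suppose that $\kappa\le(\ln t_0)^{-2c-4}$ for all large $t_0=2^k$. Then $\sum_k[1-C(2^{k+1},2^k)]$ converges. Now $1-C$ is twice the probability that a spin differs at the two times, so it obeys the triangle inequality. For some $s$, $C(2^k,s)$ would therefore stay above $1/2$ as $k\to\infty$.

This is impossible. By translation invariance, $C(t,s)$ differs by at most $c\ell\rho_I(t)$ from the correlation of $\sigma_0(t)$ with the magnetization per spin at time $s$ in a surrounding box of side $\ell$. This magnetization tends to zero as $\ell\to\infty$, because at a fixed time the spins have zero mean and short range correlations. Letting first $t$ and then $\ell$ go to infinity shows that $C(t,s)\to0$.

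Thus $\kappa\ge(\ln t_0)^{-c}$ along an unbounded sequence of $t_0$. For these we use Eq.~(\ref{main2}) at the largest allowed $\tau$, and recall that lowering $t_w$ increases $\chi$. There are then arbitrarily large times $t$ at which
\begin{equation}
T\chi(t,t_w)\ge t^{-1/3}(\ln t)^{-c}\qquad\mbox{for all }t_w\le t-t^{2/3}.
\label{quenchlow}
\end{equation}
In particular, if the aging form $\chi\simeq t_w^{-a_\chi}f(t/t_w)$ holds, then
\[
\tfrac16\le a_\chi\le\tfrac13 .
\]
This excludes both a persistent interface response, as in $d=1$, and a response proportional to the interface density. It also excludes the gaussian auxiliary field result, which has $a_\chi=1/2$ with a logarithmic correction. The numerical value of CLZ lies inside the interval.

Points i)--iii) hold in any dimension, with constants depending on $d$, and by themselves give a weaker bound. Tile the lattice with cubes of side $\ell$, and let $\zeta_i$ be the majority sign of $\sigma(t)$ in the cube containing $i$. By the discrete Poincar\'e inequality, $\zeta$ differs from $\sigma(t)$ on a fraction at most $c\ell\rho$ of the sites. By the same inequality, two adjacent cubes of different sign together contain at least $\ell^{d-1}/c$ broken bonds. The entropy of $\zeta$ per site is therefore $\lesssim\rho\ell^{1-d}$.

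The proof of Eq.~(\ref{info}), applied to $\zeta$, bounds $V^{-1}\sum_i\langle\zeta_iM_i\rangle$ by $B\rho(\tau\ell^{1-d})^{1/2}$. Equation (\ref{erase}), with $f_i=[\sigma_i(t)-\zeta_i]/2$, bounds the rest of $T\chi$ by $c\ell\rho+c\sqrt{\rho\tau\Sigma}$. Taking $\ell=\lceil\tau^{1/(d+1)}\rceil$ and averaging as before,
\begin{equation}
T\overline\chi\lesssim\rho\,\big[\tau^{1/(d+1)}+\tau/\sqrt{t_0}\,\big],\qquad 1\le\tau\le t_0/2 .
\label{anyd}
\end{equation}
In $d=1$ this has the exact exponent $\alpha=1/2$. It rules out that exponent at short times in every $d>1$.

These results have a simple reading, which is heuristic and was not used in the proofs. After a time $u$ a wall remembers only its deformations of wavelength larger than $\sqrt u$. One therefore expects $I\sim\rho u^{-(d-1)/2}$. Inserted in Eq.~(\ref{dyadic}), this count gives $\alpha=(3-d)/4$, with a logarithm at $d=3$. These are the values observed by CLZ in the Ising model, including the critical dimensionality that their analytic approximation misses. Equation (\ref{I2}) establishes the count as an upper bound in $d=2$, apart from the term $\Sigma$. That term takes over at $\tau\sim t_w^{2/3}$, when the curvature driven displacement $\tau/\sqrt{t_w}$ becomes comparable to the thermal width $\tau^{1/4}$.

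In summary, we have bounded the response of the two-dimensional Ising model at zero temperature by combining an information inequality with the local equilibrium of its walls. Up to logarithms, the response per unit wall length is at most $(t-t_w)^{1/3}$ at all times. On average over the age, and for unfaceted walls, it follows the law $(t-t_w)^{1/4}$ up to $t-t_w\sim t_w^{2/3}$. Given the growth law (\ref{growth}), the interface response after a quench vanishes uniformly in $t_w$, as the FMPP relation requires, but more slowly than the interface density. We have not proved the growth law itself, and we have not treated finite $J/T$. The exact value of $a_\chi$ within $[1/6,1/3]$ is not determined by our method, since it depends on the regime $t-t_w\gg t_w^{2/3}$, where the two bounds separate.

\end{document}
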